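\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Definition]{Remark}
\newtheorem{example}[Definition]{Example}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fg}{\mathfrak{g}}
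\newcommand{\uF}{\underline{F}}
\newcommand{\uB}{\underline{B}}
\newcommand{\uFF}{\underline{\mathfrak F}}
\newcommand{\uBB}{\underline{\mathfrak B}}
\newcommand{\uK}{\underline{K}}
\newcommand{\uG}{\underline{G}}
\newcommand{\uL}{\underline{L}}
\newcommand{\uk}{\underline{k}}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Scale dependent gauge transformations and\\ Doplicher-Roberts reconstruction in the scaling limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cA\subset\cB$ be local nets with the same canonical field net. We give a necessary and sufficient condition for their scaling limits $\cA_0\subset\cB_0$ to have the same canonical field net too. The condition always holds if the gauge group of $\cB$ is normal in that of $\cA$. If the field net of $\cB_0$ is split, it holds for arbitrary inclusions of compact Lie groups. We assume neither that the scaling limit is convergent nor that infinite statistics is absent. As a byproduct, we show that a Haag dual net on a separable Hilbert space has at most countably many covariant sectors with finite statistics, and that passing to an intermediate net does not change the canonical field net.
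\end{abstract}

\section{Introduction}

In local quantum physics a theory is specified by its net of observables~\cite{Haag}, and the remaining structure has to be derived from it. The Doplicher-Roberts (DR) theorem~\cite{DR} derives from a net $\cA$ its charged fields $\cF(\cA)$ and its gauge group $G(\cA)$. The scaling algebra of Buchholz and Verch~\cite{BV} derives its short distance limits $\cA_0$. The two constructions need not commute, since charges may disappear or emerge in the limit~\cite{DMV}.

\medskip
Conti and Morsella~\cite{CM} studied how this affects subsystems. They considered inclusions $\cA\subset\cB$ with $\cF(\cA)=\cF(\cB)=\cF$, so that $\cA=\cF^K$ and $\cB=\cF^G$ for compact groups $G\subset K$. Taking $\cB_0$ to be Haag dual on a separable Hilbert space, they conjectured that in typical cases
\begin{equation}\label{eq:main}
\cF(\cA_0)=\cF(\cB_0).
\end{equation}
They proved this~\cite[thm.\ 4.10, cor.\ 4.11]{CM} under three further hypotheses:
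\begin{enumerate}
\item $G$ is normal in $K$;
\item $\cB$ has a convergent scaling limit, with a $K$-invariant algebra of convergent functions;
\item $\cF(\cB_0)$ has trivial superselection structure. This comprises the Reeh-Schlieder property, twisted duality, geometric modular action, the split property and the absence of nontrivial DHR representations, including those with infinite statistics.
\end{enumerate}
Convergence serves to exchange the limit $\la\to0$ with the Haar integral over $K$. It has been verified for the free scalar field and for dilation covariant theories with Haag-Swieca compactness~\cite{BDM}, and it is also assumed in later work on sectors in the scaling limit~\cite{CM2}. We are not aware of further results on~\eqref{eq:main}.

\medskip
We prove the following. Let $P_d$ be the projection onto the isotypic components of $K$, in the Hilbert space of $\cF$, which belong to representations of dimension at most $d$. If $\cF=\cF(\cA)$, these are the sectors of $\cA$ of statistical dimension at most $d$. Let $\lim_\iota$ be the generalized limit $\la\to0$ defining the scaling limit state.

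\begin{Theorem}\label{thm:main}
Let $\cA=\cF^K\subset\cB=\cF^G$, and assume that $\cB_0$ is Haag dual, acts on a separable Hilbert space and has the Reeh-Schlieder property.
\begin{enumerate}
\item[(i)] Equation~\eqref{eq:main} holds if and only if, for every $\uB$ in the scaling algebra of $\cB$,
\begin{equation}\label{eq:tight}
\lim_{d\to\infty}\lim_\iota\|(1-P_d)\uB_\la\Om\|=0.
\end{equation}
\item[(ii)] Equation~\eqref{eq:main} holds if $G$ is normal in $K$, and also if the scaling limit of $\cF$ acts on a separable Hilbert space.
\item[(iii)] Assume that $\cF(\cB_0)$ has the split property. Then~\eqref{eq:main} holds if $K$ is a Lie group, and more generally if $G$ is normalized by a closed normal subgroup $C\subset K$ such that $K/C$ is a Lie group.
\end{enumerate}
\end{Theorem}

Thus for normal $G$ hypothesis 2 can be dropped, and of hypothesis 3 only the Reeh-Schlieder property is left. For Lie groups hypothesis 1 can be dropped too, if the split property is kept. We do not know whether~\eqref{eq:tight} is automatic for all pairs of compact groups; see section~\ref{sec:final}.

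\medskip
We avoid the exchange of limits by letting gauge transformations depend on the scale. The net $\cA_0$ is always the fixpoint net under the group of all functions $\la\mapsto k_\la\in K$, and separability forces this group to act through a compact one. For normal $G$ this decides a question left open in~\cite[sec.\ 4.3]{CM}: a compact group with fixpoint net $\cA_0$ always exists.

Hypothesis 3 enters~\cite{CM} through the classification of subsystems of Carpi and Conti~\cite{CC1,CC2}. We replace it by two general results. The first is that a net on a separable Hilbert space has at most countably many covariant sectors with finite statistics. In~\cite{CC2} countability is an assumption. The second is that a local net intermediate between $\cN$ and $\cF(\cN)$ has again the field net $\cF(\cN)$. This was known for finitely many sectors~\cite{Mu}, and in the absence of infinite statistics~\cite{CDR}. Our proof of it carries out a strategy proposed by M\"uger~\cite[sec.\ 2.1]{Mu}, who pointed out that it requires countability.

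\medskip
The paper is organized as follows. Section~\ref{sec:fix} describes the scaling limit of a fixpoint net. Section~\ref{sec:count} contains the two results on sectors, and does not involve scaling. Theorem~\ref{thm:main} is proved in section~\ref{sec:DR}.

\section{Scaling limit for fixpoint nets}\label{sec:fix}

We first fix our conventions, which follow~\cite[sec.\ 2]{CM}. Nets are graded-local nets of von Neumann algebras over the double cones of four dimensional Minkowski space, in the vacuum sector. They are covariant under a positive energy representation $U$ of the universal covering $\Gamma$ of the Poincar\'e group. We put $\alpha_\gamma=\Ad U(\gamma)$ and $\omega=\langle\Om,\cdot\,\Om\rangle$. The vacuum $\Om$ is separating for the local algebras, so that on their bounded sets the strong topology is given by the norm $\|F\Om\|$. The \emph{Reeh-Schlieder property} means that $\Om$ is also cyclic for each of them. The vacuum Hilbert space of a net or subnet $\cN$ is denoted by $\cH_\cN$. An \emph{internal symmetry} is a unitary which fixes $\Om$, commutes with $U$ and with the grading, and normalizes every local algebra.

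Let $\cF$ be a net on $\cH$, and let $V$ be a strongly continuous representation of a compact group $K$ by internal symmetries. For $\gamma=(\Lambda,x)$ put $\gamma_\la=(\Lambda,\la x)$. The scaling algebra $\uFF(O)$ consists of the bounded functions $\la\mapsto\uF_\la\in\cF(\la O)$, $\la>0$, such that
\[
\lim_{\gamma\to e}\sup_\la\|\alpha_{\gamma_\la}(\uF_\la)-\uF_\la\|=0.
\]
No continuity with respect to $K$ is required.\footnote{One may also require continuity under translations only, as in~\cite[sec.\ 4.3]{CM}. The proofs are the same, provided that the induced Lorentz action on $\cB_0$ is continuous. In corollary~\ref{cor:compact} one then takes $f$ on the translation group.}

Every scaling limit state has the form $\uF\mapsto\lim_\iota\omega(\uF_\la)$, with $\iota$ an ultrafilter on $\bR_+$ converging to $0$. We fix $\iota$, and say ``almost all $\la$'' for ``all $\la$ in some set belonging to $\iota$''. With $(\pi_0,\cH_0,\Om_0)$ the GNS triple, the scaling limit net is $\cF_0(O)=\pi_0(\uFF(O))''$, and $U_0$ is its representation of $\Gamma$. The scaling limit of a subnet, along the same $\iota$, is a subnet of $\cF_0$~\cite[prop.\ 2.7]{CM}. In the scaling limit of the Bose part of $\cF$, the only translation invariant vectors are the multiples of $\Om_0$~\cite[lemma 4.3]{BV}.

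\medskip
Let $\cH^\iota$ be the ultrapower of $\cH$. It is the Hilbert space of classes $[\xi_\la]$ of bounded functions $\bR_+\to\cH$, with norm $\lim_\iota\|\xi_\la\|$. We regard $\cH_0$ as a closed subspace of $\cH^\iota$ through $\pi_0(\uF)\Om_0=[\uF_\la\Om]$. A bounded family of operators $T_\la$ on $\cH$ defines an operator $[T_\la]$ on $\cH^\iota$.

\begin{Definition}
For a closed subgroup $L\subset K$, we denote by $\uL$ the group of all functions $\uk:\bR_+\to L$. It acts on $\cH^\iota$ by $V_0(\uk):=[V(k_\la)]$.
\end{Definition}

The map $\uF_\la\mapsto V(k_\la)\uF_\la V(k_\la)^*$ is an automorphism of $\uFF(O)$ which preserves the limit state. Hence $V_0(\uk)$ restricts to an internal symmetry of $\cF_0$. Let $e_L=\int_LV(k)\,dk$.

\begin{Lemma}\label{lem:inv}
The operator $[e_L]$ is the projection onto the $\uL$-invariant vectors of $\cH^\iota$. This holds for any continuous unitary representation $V$ of $L$.
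\end{Lemma}

\begin{proof}
The range of $[e_L]$ consists of invariant vectors. Conversely, let $\xi=[\xi_\la]$ be invariant, and let $k_\la\in L$ maximize $\|V(k)\xi_\la-\xi_\la\|$. Then
\[
\lim_\iota\|e_L\xi_\la-\xi_\la\|\leq\lim_\iota\|V(k_\la)\xi_\la-\xi_\la\|=\|V_0(\uk)\xi-\xi\|=0.\qedhere
\]
\end{proof}

\begin{Theorem}\label{thm:fix}
For every closed subgroup $L\subset K$ one has $(\cF^L)_0(O)=\cF_0(O)^{\uL}$.
\end{Theorem}

\begin{proof}
The left hand side is clearly contained in the right hand side. Let $X\in\cF_0(O)^{\uL}$. By Kaplansky's theorem there is a bounded sequence $\uF^n\in\uFF(O)$ with $\pi_0(\uF^n)\Om_0\to X\Om_0$. The functions
\[
\underline A^n_\la:=\int_LV(k)\uF^n_\la V(k)^*\,dk
\]
form a bounded sequence in the scaling algebra of $\cF^L$ over $O$. By lemma~\ref{lem:inv},
\[
\pi_0(\underline A^n)\Om_0=[e_L]\pi_0(\uF^n)\Om_0\to[e_L]X\Om_0=X\Om_0 .
\]
Therefore $\pi_0(\underline A^n)\to X$ strongly.
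\end{proof}

Constant gauge transformations do not suffice in general.

\begin{example}\label{ex:bohr}
Let $\cB$ be generated by complex massless free scalar fields $\phi_j$, $j\in\bN$. Let $z\in\bT$ act by $\phi_j\mapsto z^j\phi_j$, and put $\cA=\cB^\bT$. By Dirichlet's approximation theorem there is a free ultrafilter on $\bN$ along which $z^j\to1$ for every $z\in\bT$. Let $\iota$ be its image under $j\mapsto1/j$.

In the net of a single complex field choose a local operator $F\neq0$ of charge one, norm continuous under $\Gamma$. Let $\uF_{1/j}$ be the copy of $F$ built from $\phi_j$ and dilated by $1/j$, and put $\uF_\la=0$ for all other $\la$. Then $\pi_0(\uF)\neq0$ is fixed by all constant transformations. It changes sign under any $\uk$ with $k_{1/j}=e^{i\pi/j}$. Hence $\cA_0\subsetneq\cB_0^\bT$. So the conclusion of~\cite[thm.\ 4.10]{CM} can fail without convergence. The scaling limit Hilbert space is not separable in this example.
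\end{example}

The next lemma is a standard property of ultraproducts.

\begin{Lemma}\label{lem:cover}
Let $S_\la\subset\cH$ be nonempty, uniformly bounded sets, and suppose that $S=\{[\xi_\la]:\xi_\la\in S_\la\}$ is separable. Then for every $\eps>0$ there is $n$ such that, for almost all $\la$, $S_\la$ is covered by $n$ balls of radius $\eps$ centred in $S_\la$. In particular $S$ is totally bounded.
\end{Lemma}

\begin{proof}
Let $Z_m$ be the set of those $\la<1/m$ for which $S_\la$ contains $2^m$ points at mutual distance at least $\eps$. These sets decrease and have empty intersection. Suppose that they all belong to $\iota$. For $\la\in Z_m\setminus Z_{m+1}$, label $2^m$ such points by $\{0,1\}^m$. Given $s\in\{0,1\}^\bN$, let $\xi^s_\la$ be the point labelled by the first $m$ digits of $s$. The vectors $[\xi^s_\la]\in S$ are uncountably many and have mutual distance at least $\eps$, a contradiction.

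So some $Z_m$ is not in $\iota$. For almost all $\la$, a maximal $\eps$-separated subset of $S_\la$ then has fewer than $2^m$ elements, and it provides the covering. The classes of the centres form a finite $\eps$-net in $S$.
\end{proof}

A vector is \emph{almost periodic} for a group of unitaries if its orbit is totally bounded. Part (ii) below is in the converse direction to the results of~\cite{BDM}, where separability is deduced from a compactness condition; see also~\cite{Buc}.

\begin{Corollary}\label{cor:compact}
(i) A vector of $\cH^\iota$ with separable $\uL$-orbit is almost periodic for $\uL$.

(ii) Let $\cB\subset\cF$ be a subnet with $\cH_{\cB_0}$ separable, and let $f\in C_c(\Gamma)$. Then the set $\{U_0(f)B\Om_0:B\in\cB_0(O),\ \|B\|\leq1\}$ is totally bounded.
\end{Corollary}

\begin{proof}
For (i), take $S_\la=V(L)\xi_\la$. For (ii), let $S_\la$ consist of the vectors $\int f(\gamma)\alpha_{\gamma_\la}(B)\Om\,d\gamma$, with $B$ in the unit ball of $\cB(\la O)$. Smearing a bounded function $\la\mapsto B_\la\in\cB(\la O)$ in this way gives an element of the scaling algebra $\uBB$ of $\cB$. So $S\subset\cH_{\cB_0}$. By Kaplansky's theorem the closure of $S$ contains the set in the statement.
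\end{proof}

We also need some ergodic theory. For a group $\Sigma$ of unitaries, the projection onto the invariant vectors lies in the weakly closed convex hull of $\Sigma$. The projection onto the almost periodic vectors lies in the weak closure of $\Sigma$, by the Jacobs-de Leeuw-Glicksberg theorem~\cite{dLG}. On the almost periodic vectors, the strong closure of $\Sigma$ is a compact group.

\begin{Lemma}\label{lem:erg}
Let $\Sigma$ be a group of internal symmetries of a net $\cN$, and let $p$ be either of these two projections. The sets $\{F\in\cN(O):pF\Om=F\Om\}$ form a subnet with vacuum Hilbert space $p\cH_\cN$. It is the range of a normal conditional expectation $E$ such that $E(F)\Om=pF\Om$. If $\cN$ has the Reeh-Schlieder property, so does the subnet.
\end{Lemma}

\begin{proof}
Write $p$ as a weak limit of convex combinations of elements $W\in\Sigma$. Since $\Om$ is separating, the corresponding combinations of the maps $\Ad W$ converge pointwise weakly on $\cN(O)$. The limit $E$ is unital and positive, and $E(F)\Om=pF\Om$. So $E$ is idempotent, preserves $\omega$, and its range is the set in the statement. This set is selfadjoint and weakly closed.

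It is also an algebra. Indeed, $F\Om$ is almost periodic exactly when the orbit of $F$ is strongly relatively compact, and multiplication is strongly continuous on bounded sets. The invariant case is obvious. The remaining assertions follow from $E(F)\Om=pF\Om$.
\end{proof}

\section{Countability of sectors and intermediate nets}\label{sec:count}

\begin{Definition}
A \emph{standard net} is a local, Haag dual net on a separable Hilbert space, with the Reeh-Schlieder property, whose vacuum is the unique translation invariant vector up to scalars.
\end{Definition}

Standard nets have Borchers' property B, so that DR theory applies to them. By a \emph{sector} we mean a covariant DHR sector with finite statistics. A \emph{multiplet} is a finite family of isometries with $\psi_i^*\psi_j=\delta_{ij}1$ and $\sum_i\psi_i\psi_i^*=1$, whose span carries an irreducible representation of the gauge group. We use the following known facts about a standard net $\cN$.

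\begin{enumerate}
\item[(DR1)] The canonical covariant field net $\cF(\cN)$ has a unique vacuum, the Reeh-Schlieder property and twisted Haag duality. The group $G(\cN)$ of its automorphisms fixing $\cN$ pointwise is a compact group of internal symmetries, with fixpoint net $\cN$. Its irreducible representations correspond bijectively to the sectors, and each sector occurs in $\cH_{\cF(\cN)}$ with finite multiplicity. Each of these representations is carried by a multiplet in $\cF(\cN)(O)$, for every $O$. The products $N\psi_i$, with $N\in\cN(O)$, span a weakly dense subspace of $\cF(\cN)(O)$. See~\cite[thms.\ 3.5, 3.6 and sec.\ 6]{DR}.
\item[(DR2)] Let $\cM$ be a net with unique vacuum and the Reeh-Schlieder property. Let $Q$ be a compact group of internal symmetries, containing the grading, such that $\cM^Q=\cN$. Then the inclusion of $\cN$ in $\cF(\cN)$ extends to an embedding of $\cM$ as a graded covariant subnet~\cite[sec.\ 3]{DR}.
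\item[(DR3)] An inclusion $\cN_1\subset\cN_2$ of standard nets extends canonically to an inclusion $\cF(\cN_1)\subset\cF(\cN_2)$~\cite[thm.\ 3.5]{CDR}. A covariant subnet of a standard net is standard if it is the range of a vacuum preserving conditional expectation of nets~\cite[cor.\ 3.3]{CDR}.
\item[(DR4)] Every internal symmetry of $\cN$ extends to a unitary on $\cH_{\cF(\cN)}$ which implements an automorphism of the net $\cF(\cN)$~\cite[prop.\ 3.1]{BDLR}.
\end{enumerate}
Equalities such as~\eqref{eq:main} refer to the inclusion in (DR3).

\medskip
Fix nontrivial boosts $\gamma_1,\gamma_2\in\Gamma$ along two orthogonal axes. The following lemma adapts the usual proof of relative property (T) for semidirect products~\cite[sec.\ 1.4]{BHV}.

\begin{Lemma}\label{lem:gap}
Let $U$ be a positive energy representation of $\Gamma$. There is $c>0$ such that
\[
\sum_{a=1,2}\|U(\gamma_a)\xi-\xi\|^2\geq c\|\xi\|^2
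\]
for every $\xi$ orthogonal to the translation invariant vectors.
\end{Lemma}

\begin{proof}
For a unit vector $\xi$ of this kind, the energy-momentum distribution induces a probability measure $\mu_\xi$ on the compact space of rays in the closed forward light cone. One has $\mu_{U(\gamma_a)\xi}=(\gamma_a)_*\mu_\xi$ and $\|\mu_\xi-\mu_\eta\|\leq2\|\xi-\eta\|$. If the statement failed, a weak$^*$ limit of such measures would be invariant under both boosts.

A boost fixes two lightlike rays, and its iterates send every other ray to one of them in the limit. So an invariant probability measure is carried by these two rays. The pairs of rays fixed by $\gamma_1$ and by $\gamma_2$ are disjoint, which is a contradiction.
\end{proof}

We use this to show that sectors are isolated from each other, much as finite dimensional representations of a Kazhdan group are isolated in its dual~\cite{Wang}.

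\begin{Theorem}\label{thm:count}
A standard net $\cN$ has at most countably many sectors, and $\cH_{\cF(\cN)}$ is separable.
\end{Theorem}

\begin{proof}
Fix $O$, and choose $O_1$ containing $O$, $\gamma_1O$ and $\gamma_2O$. For each sector $\rho$ choose a multiplet $\psi^\rho_i\in\cF(\cN)(O)$, and put
\begin{equation}\label{eq:cocycle}
z_\rho(\gamma):=\sum_i\psi^\rho_i\,\alpha_\gamma(\psi^\rho_i)^*,\qquad\text{so that}\quad\alpha_\gamma(\psi^\rho_i)=z_\rho(\gamma)^*\psi^\rho_i.
\end{equation}
These unitaries are gauge invariant. Hence $z_\rho:=(z_\rho(\gamma_1),z_\rho(\gamma_2))$ is a pair of unitaries of $\cN(O_1)$.

Let $\sigma\neq\rho$ and $\xi_j:=(\psi^\sigma_j)^*\psi^\rho_1\Om$. By Schur orthogonality $\xi_j\perp\Om$. Moreover $\sum_j\|\xi_j\|^2=1$, and by~\eqref{eq:cocycle}
\[
U(\gamma)\xi_j=(\psi^\sigma_j)^*z_\sigma(\gamma)z_\rho(\gamma)^*\psi_1^\rho\Om .
\]
We apply lemma~\ref{lem:gap} to each $\xi_j$ and sum over $j$, using $\sum_j\psi_j^\sigma(\psi_j^\sigma)^*=1$. This gives
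\[
\sum_{a=1,2}\big\|\big(z_\sigma(\gamma_a)-z_\rho(\gamma_a)\big)z_\rho(\gamma_a)^*\psi_1^\rho\Om\big\|^2\geq c .
\]
So $z_\rho$ has a strong neighbourhood which contains no $z_\sigma$ with $\sigma\neq\rho$. The unitary group of $\cN(O_1)$ is separable and metrizable in the strong topology, because $\cH_\cN$ is separable. A discrete subset of its square is therefore countable. The last assertion follows from (DR1).
\end{proof}

\begin{Theorem}\label{thm:inter}
Let $\cN_1\subset\cN_2$ be standard nets, and suppose that the inclusion of $\cN_1$ in $\cF(\cN_1)$ extends to an embedding of $\cN_2$ into the Bose part of $\cF(\cN_1)$. Then $\cF(\cN_1)=\cF(\cN_2)$.
\end{Theorem}

\begin{proof}
Let $\cN$ be the Bose part of $\cF(\cN_1)$. It is a standard net by (DR1) and theorem~\ref{thm:count}. The restriction $Q$ of $G(\cN_1)$ to $\cH_\cN$ is a compact group with $\cN^Q=\cN_1$. Let $\tilde Q$ be the group of those internal symmetries of $\cF(\cN)$ which restrict to an element of $Q$ on $\cH_\cN$.

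The restriction map $\tilde Q\to Q$ has kernel $G(\cN)$, and we claim that it is onto. Let $W$ be an extension of $q\in Q$ as in (DR4). It commutes with the grading, which is determined by the commutation relations. The operators $WU(\gamma)W^*U(\gamma)^*$ implement automorphisms fixing $\cN$ pointwise, so they lie in $G(\cN)$. As $G(\cN)$ commutes with $U$, they define a continuous homomorphism $\Gamma\to G(\cN)$. This is trivial, since $\Gamma$ has no nontrivial finite dimensional unitary representations. Hence $W\in\tilde Q$.

By theorem~\ref{thm:count}, applied now to $\cN$, the space $\cH_{\cF(\cN)}$ is separable. So $\tilde Q$, a strongly closed subgroup of its unitary group, is Polish. A continuous surjective homomorphism of Polish groups is open~\cite[thm.\ 1.2.6]{BK}. Thus $\tilde Q/G(\cN)\cong Q$ as topological groups, and $\tilde Q$ is compact.

Since $\cF(\cN)^{\tilde Q}=\cN_1$, (DR2) shows that the representation of $\cN_1$ on $\cH_{\cF(\cN)}$ is equivalent to a subrepresentation of that on $\cH_{\cF(\cN_1)}$. The latter is a direct sum of irreducibles with finite multiplicities. On the other hand (DR3) gives
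\[
\cF(\cN_1)\subset\cF(\cN_2)\subset\cF(\cN).
\]
The three nets therefore have the same vacuum Hilbert space. They coincide by twisted duality.
\end{proof}

\begin{Remark}
In particular, if the field net of a standard net is local, then it has no nontrivial sectors. For covariant sectors this is the statement conjectured in~\cite{Mu}, and proved there for finite gauge groups.
\end{Remark}

\section{Scaling of subsystems and canonical field nets}\label{sec:DR}

We return to the setting of section~\ref{sec:fix}, with the following \emph{standing assumptions}: $G\subset K$ is a closed subgroup containing the grading, $\cA=\cF^K$, $\cB=\cF^G$, and $\cB_0$ is a standard net. These are the hypotheses of theorem~\ref{thm:main}. We do not need Haag duality at finite scales, nor that $\cF$ be the canonical field net of $\cA$.

Let $L$ be a closed subgroup with $G\subset L\subset K$. By theorem~\ref{thm:fix} and lemma~\ref{lem:erg}, $(\cF^L)_0$ is the range of a conditional expectation on $\cB_0$. So it is standard by (DR3). This applies in particular to $\cA_0$.

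\subsection{A general criterion}

The net $\cF_0$ may fail to have the Reeh-Schlieder property, so we work in the subnet
\[
\cR(O):=\bigvee_{\uk\in\uK}V_0(\uk)\cB_0(O)V_0(\uk)^* .
\]
It is $\uK$-invariant and lies in the scaling limit of the Bose part of $\cF$. Hence it is local and has a unique vacuum. For a closed subgroup $L\subset K$, let $\cK_L\subset\cH_\cR$ be the space of vectors which are almost periodic for $\uL$. Let $\cM_L\subset\cR$ be the corresponding subnet of lemma~\ref{lem:erg}.

\begin{Lemma}\label{lem:R}
The net $\cR$ has the Reeh-Schlieder property. If $G\subset L\subset K$, then $\cM_L$ embeds into the Bose part of $\cF((\cF^L)_0)$, and $\cK_L$ is separable.
\end{Lemma}

\begin{proof}
Given $O$, choose $O_0$ with $\bar O_0\subset O$. Let $\cT$ be the von Neumann algebra generated by all translates of $\cR(O_0)$. Let $\cT(O+x)$ be the one generated by the translates localized in $O+x$. The usual analyticity argument shows that $\cT(O+x)\Om_0$ is dense in $\cK:=\overline{\cT\Om_0}$, for every $x$.

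Let $O_1$ be arbitrary and $B\in V_0(\uk)\cB_0(O_1)V_0(\uk)^*$. Then $B\Om_0\in\cK$, because $\cB_0(O_0)\Om_0$ is dense in $\cH_{\cB_0}$. Taking $O+x$ spacelike to $O_1$, we get
\[
B\,\cT(O+x)\Om_0=\cT(O+x)B\Om_0\subset\cK .
\]
So $\cK$ is invariant under $\cR$, and $\cK=\cH_\cR$. Since $\cT(O)\subset\cR(O)$, the first claim follows.

The closure of $V_0(\uL)$ on $\cK_L$ is a compact group of internal symmetries of $\cM_L$. Its fixpoint net is $(\cF^L)_0$ by theorem~\ref{thm:fix}. It remains to apply lemma~\ref{lem:erg}, (DR2) and theorem~\ref{thm:count}.
\end{proof}

\begin{Theorem}\label{thm:crit}
Under the standing assumptions, the following are equivalent:
\begin{enumerate}
\item[(a)] $\cF(\cA_0)=\cF(\cB_0)$;
\item[(b)] every vector of $\cH_{\cB_0}$ is almost periodic for $\uK$;
\item[(c)] equation~\eqref{eq:tight} holds for all $\uB\in\uBB$.
\end{enumerate}
\end{Theorem}

\begin{proof}
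(b)$\Rightarrow$(a). By (b), $\cB_0\subset\cM_K$. Now use lemma~\ref{lem:R} and theorem~\ref{thm:inter}.

\smallskip
(a)$\Rightarrow$(b). In this case $G(\cB_0)$ is a subgroup of $G(\cA_0)$. Averaging over it in (DR1), we see that $\cH_{\cB_0}$ is spanned by vectors $A\psi\Om_0$. Here $A\in\cA_0(O)$, and $\psi\in\cB_0(O)$ lies in the span of a multiplet of $\cF(\cA_0)$. As $A$ is $\uK$-invariant, it is enough to show that $\psi\in\cM_K(O)$.

By~\eqref{eq:cocycle} there are unitaries $z(\gamma)\in\cA_0$ such that $\psi$ belongs to
\[
H:=\{X\in\cR(O):\alpha_\gamma(X)=z(\gamma)^*X\text{ for all }\gamma\in\Gamma\}.
\]
This space is $\uK$-invariant. For $X,Y\in H$ the operator $X^*Y$ is translation invariant, hence a scalar. This makes $H$ a Hilbert space, whose norm is the operator norm. An orthonormal basis $(X_i)$ consists of isometries with orthogonal ranges, so $\sum_i\|X_i^*\Om_0\|^2\leq1$. The antilinear map $X\mapsto X^*\Om_0$ is thus Hilbert-Schmidt on $H$, and the $\uK$-orbit of $\psi^*\Om_0$ is totally bounded. Therefore $\psi^*$, and with it $\psi$, is in $\cM_K(O)$.

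\smallskip
For the other two implications we associate with $\eta\in\cH$ the operator
\[
D(\eta):=\int_K|V(k)\eta\rangle\langle V(k)\eta|\,dk .
\]
It is positive, has trace $\|\eta\|^2$ and commutes with $V(K)$.

\smallskip
(b)$\Rightarrow$(c). Let $\|\uB\|\leq1$, $\xi_\la=\uB_\la\Om$, $\eta_\la=(1-P_d)\xi_\la$ and $\eps>0$. By lemma~\ref{lem:cover} there is $n$ such that, for almost all $\la$, the orbit $V(K)\xi_\la$ is within $\eps$ of the range of a projection $q_\la$ of rank at most $n$. The nonzero eigenvalues of $D(\eta_\la)$ have multiplicity larger than $d$, so $\|D(\eta_\la)\|\leq1/d$. For all $k$,
\[
\|\eta_\la\|^2=\langle V(k)\xi_\la,V(k)\eta_\la\rangle\leq\eps+\|q_\la V(k)\eta_\la\| .
\]
Integrating over $K$ gives $\|\eta_\la\|^2\leq\eps+(\tr q_\la D(\eta_\la))^{1/2}\leq\eps+(n/d)^{1/2}$. Since $n$ does not depend on $d$, (c) follows.

\smallskip
(c)$\Rightarrow$(b). The space $\cH_{\cB_0}=[e_G]\cH_0$ is invariant under the projection onto the $\uK$-almost periodic vectors. So it suffices to show that $\zeta=0$ if $\zeta\in\cH_{\cB_0}$ is orthogonal to these vectors. Write $\zeta=[\zeta_\la]$ with $e_G\zeta_\la=\zeta_\la$.

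We first claim that $\lim_\iota\|D(\zeta_\la)\|=0$. Apply lemma~\ref{lem:inv} to the representation $\Ad V$ on Hilbert-Schmidt operators. It shows that the class of $D(\zeta_\la)$ is the projection of $|\zeta\rangle\langle\zeta|$ onto the $\uK$-invariant vectors, and so lies in the closed convex hull of the orbit of $|\zeta\rangle\langle\zeta|$. It is therefore a positive Hilbert-Schmidt operator on $\cH_0$ which commutes with $\uK$, and whose range is orthogonal to the almost periodic vectors. Its eigenspaces for nonzero eigenvalues are finite dimensional and invariant, so it vanishes. This proves the claim.

Next apply lemma~\ref{lem:cover} to $S_\la=e_GV(K)\zeta_\la$, for which $S\subset\cH_{\cB_0}$. Given $\eps$, we get $n$ and projections $q_\la\leq e_G$ of rank at most $n$, whose ranges are within $\eps$ of all points of $S_\la$ for almost all $\la$. On the isotypic component of an irreducible representation $\pi$, the operator $\int_KV(k)^*e_GV(k)\,dk$ is the scalar $\dim\pi^G/\dim\pi$. Only representations with $\pi^G\neq0$ contribute to $\zeta_\la$. Hence
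\[
\frac1d\|P_d\zeta_\la\|^2\leq\int_K\|e_GV(k)\zeta_\la\|^2dk\leq\eps^2+\tr q_\la D(\zeta_\la)\leq\eps^2+n\|D(\zeta_\la)\| .
\]
It follows that $[P_d]\zeta=0$ for all $d$. But (c) says that $[P_d]\to1$ strongly on $\cH_{\cB_0}$. So $\zeta=0$.
\end{proof}

\subsection{Normal subgroups}

\begin{Corollary}\label{cor:normal}
Under the standing assumptions, $\cF(\cA_0)=\cF(\cB_0)$ if $G$ is normal in $K$, or if $\cH_0$ is separable.
\end{Corollary}

\begin{proof}
If $G$ is normal, then $\uG$ is normal in $\uK$, and the separable space $\cH_{\cB_0}=[e_G]\cH_0$ is $\uK$-invariant. So in both cases the vectors of $\cH_{\cB_0}$ have separable orbits. By corollary~\ref{cor:compact}(i), condition (b) of theorem~\ref{thm:crit} holds.
\end{proof}

We can now compare with the intermediate result~\cite[thm.\ 4.10]{CM}. Let $\cF=\cF(\cB)$. The net $\cF(\cB)_0\subset\cF_0$ of~\cite{DMV,CM} is generated by those $\uF$ on which the constant transformations in $G$ act norm continuously. It satisfies $\cF(\cB)_0^G=\cB_0$ and $\cF(\cB)_0\subset\cF(\cB_0)$~\cite[sec.\ 4.1]{CM}.

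\begin{Corollary}
Assume in addition that $\cF=\cF(\cB)$ and that $G$ is normal in $K$. Then $\cA_0=\cF(\cB)_0^Q$ for a compact group $Q$ of internal symmetries. If $K/G$ has only finitely many irreducible representations of each dimension, then $\cA_0=\cF(\cB)_0^K$, with $K$ acting by constant transformations.
\end{Corollary}

\begin{proof}
The identity of $K$ has a basis of conjugation invariant neighbourhoods. Hence $k_\la^{-1}gk_\la\to e$ in $G$ as $g\to e$, uniformly in $\la$, and $\uK$ preserves $\cF(\cB)_0$. The Hilbert space of this net is separable by theorem~\ref{thm:count}. By corollary~\ref{cor:compact}(i), the closure $Q$ of $V_0(\uK)$ on it is compact. Its fixpoint net is $\cA_0$ by theorem~\ref{thm:fix}.

Under the last hypothesis, $k\mapsto V(k)P_de_G$ is norm continuous for every $d$. By corollary~\ref{cor:normal} and theorem~\ref{thm:crit}(c), each $\uk$ then acts on $\cH_{\cB_0}$ as the constant $\lim_\iota k_\la$. So $\cA_0=\cB_0^K=\cF(\cB)_0^K$.
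\end{proof}

The last case includes all compact Lie groups $K/G$ with semisimple identity component.

\subsection{Lie groups}

If $G$ is not normal, $\uK$ does not preserve $\cB_0$, and we must exclude that representations of growing dimension contribute to $\cB_0$. We do so by examining $K$ near the identity, at every possible resolution. Two lemmas are needed. The first is a variant of the compactness theorem of Doplicher and Longo~\cite{DL}.

\begin{Lemma}\label{lem:split}
Let $\cD$ be a net with the split property. Let $\cM$ be a subnet of its Bose part, with the Reeh-Schlieder property on $\cH_\cM$. Then every vector of $\cH_\cM$ is almost periodic for every group $\Sigma$ of internal symmetries of $\cM$.
\end{Lemma}

\begin{proof}
Choose a type I factor between $\cD(O)$ and some $\cD(O_1)$, and a double cone $O_2$ spacelike to $O_1$. For $F\in\cM(O)$ put
\[
\|F\|_*:=\sup\{|\omega(F'F)|:F'\in\cM(O_2),\ \|F'\|\leq1\}.
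\]
This is a $\Sigma$-invariant norm, because $\cM(O_2)\Om$ is dense in $\cH_\cM$. The type I factor gives a tensor decomposition of $\cH_\cD$, in which $\cM(O)$ and $\cM(O_2)$ act on different factors. Approximating $\Om$ by finite sums of product vectors, we see that $\|F_\nu\|_*\to0$ for every bounded net $F_\nu\in\cM(O)$ tending weakly to $0$.

Let $p$ and $E$ be the almost periodic projection and expectation of lemma~\ref{lem:erg}. Let $W_\nu\in\Sigma$ tend weakly to $p$. For $X\in\cM(O)$ and $F=X-E(X)$, the net $W_\nu FW_\nu^*$ tends weakly to $0$. Hence $\|F\|_*=0$, and $X\Om=pX\Om$.
\end{proof}

\begin{Lemma}\label{lem:mart}
There is a constant $\kappa$ with the following property. Let $M$ be a von Neumann algebra with a faithful vector state $\omega=\langle\Om,\cdot\,\Om\rangle$. Let $E_0,\dots,E_m$ be $\omega$-preserving conditional expectations onto increasing subalgebras. Let $X\in M$, $\|X\|\leq1$, and
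\[
Y=\sum_{j=1}^m(-1)^j(E_j-E_{j-1})(X).
\]
Then for every $\delta>0$ there is $Y'\in M$ with $\|Y'\|\leq\kappa/\delta$ and $\|(Y-Y')\Om\|\leq\kappa\delta$.
\end{Lemma}

\begin{proof}
Let $h$ be the density of $\omega$, and embed $M$ in the Haagerup space $L^p(M)$ by $X\mapsto Xh^{1/p}$. For $p=2$ the norm is $\|X\Om\|$.

We use the Burkholder-Gundy inequality of Pisier and Xu, in the non-tracial form due to Junge and Xu~\cite{JX}. It states that the $L^4$ norm of a finite martingale with differences $d_j$ is equivalent, with universal constants, to the larger of $\|(\sum d_j^*d_j)^{1/2}\|_4$ and $\|(\sum d_jd_j^*)^{1/2}\|_4$. These quantities do not increase if differences are omitted or change sign. So $\|Yh^{1/4}\|_4\leq\kappa_0\|Xh^{1/4}\|_4\leq\kappa_0$, with $\kappa_0$ universal.

By Kosaki's theorem~\cite{Kos}, $L^4(M)$ is the complex interpolation space $[M,L^2(M)]_{1/2}$ for these embeddings. It embeds contractively in the real interpolation space $(M,L^2(M))_{1/2,\infty}$~\cite[thm.\ 4.7.1]{BL}. Thus for every $t>0$ there is $Y'\in M$ with
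\[
\|Y'\|+t\|(Y-Y')\Om\|\leq2\kappa_0t^{1/2}.
\]
Take $t=\delta^{-2}$.
\end{proof}

We write $\fg\subset\fk$ for the Lie algebras of $G\subset K$, and $G^0$ for the identity component of $G$.

\begin{Proposition}\label{prop:lie}
Under the standing assumptions, let $K$ be a Lie group and let $\cF(\cB_0)$ have the split property. Suppose that every element of $\fk$ fixed by $\Ad G^0$ lies in $\fg$. Then $\cF(\cA_0)=\cF(\cB_0)$.
\end{Proposition}

\begin{proof}
We verify condition (b) of theorem~\ref{thm:crit}, which is obvious if $K$ is finite. So let $\dim K>0$. Choose a bi-invariant Riemannian metric on $K$, let $|k|$ be the distance of $k$ from $e$, and let $s_0>0$ be smaller than the injectivity radius. For a function $r:\bR_+\to(0,s_0]$ define
\[
N_r:=\{\uk:\lim_\iota|k_\la|/r_\la=0\},\qquad N_r^+:=\{\uk:\lim_\iota|k_\la|/r_\la<\infty\}.
\]
These are normal subgroups of $\uK$. Let $p_r\geq p_r^+$ be the projections onto their invariant vectors in $\cH^\iota$. They commute with $V_0(\uK)$ and preserve $\cH_\cR$, where they commute with $U_0$. In particular they preserve $\cH_{\cB_0}$.

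If $\eta=[\eta_\la]$ is $N_r$-invariant, then
\begin{equation}\label{eq:modulus}
\lim_{s\to0}\lim_\iota\max_{|k|\leq sr_\la}\|V(k)\eta_\la-\eta_\la\|=0.
\end{equation}
Otherwise, for some $\eps>0$, shortest elements $k_\la$ with $\|V(k_\la)\eta_\la-\eta_\la\|\geq\eps$ would define an element of $N_r$ which moves $\eta$.

Let $T_s$ be the average of $V(k)$ over the ball $|k|\leq s$. It is selfadjoint. We have
\begin{equation}\label{eq:T}
[T_{r_\la}]\,p_r=[T_{r_\la}],\qquad[T_{r_\la}]\,p_r^+=p_r^+.
\end{equation}
Indeed, if $v(s)$ is the volume of the ball, then $\|T_sV(k)-T_s\|\leq2(v(s+|k|)-v(s))/v(s)$. The right hand side tends to $0$ with $|k|/s$, uniformly for $s\leq s_0$. So $[T_{r_\la}]V_0(\uk)=[T_{r_\la}]$ for $\uk\in N_r$, which gives the first identity. The second follows as in lemma~\ref{lem:inv}, by maximizing over the ball of radius $r_\la$.

\smallskip
\emph{Step 1: if $\lim_\iota r_\la=0$, then $p_r\xi=p_r^+\xi$ for all $\xi\in\cH_{\cB_0}$.}

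For $X\in\fk$ let $W(X)$ be the restriction of $[V(\exp r_\la X)]$ to $p_r\cH_\cR$. Since $r_\la\to0$, the Baker-Campbell-Hausdorff formula shows that $X\mapsto(\exp r_\la X)_\la$ induces an isomorphism of the additive group $\fk$ onto $N_r^+/N_r$. So $W$ is a unitary representation of this vector group. It is strongly continuous by~\eqref{eq:modulus}. For $\underline g\in\uG$ with $g=\lim_\iota g_\la$, one has on $p_r\cH_\cR$
\begin{equation}\label{eq:cov}
V_0(\underline g)W(X)=W(\Ad_gX)V_0(\underline g).
\end{equation}
The set $\Ad_GX$ is compact. Hence, by~\eqref{eq:cov} and continuity, $W(X)$ maps $\uG$-almost periodic vectors to $\uG$-almost periodic vectors.

Thus $W$ acts by internal symmetries on the net $\cM_G\cap\cR^{N_r}$. By lemmas~\ref{lem:erg} and~\ref{lem:R}, this net has vacuum Hilbert space $p_r\cK_G$, has the Reeh-Schlieder property, and embeds into the Bose part of $\cF(\cB_0)$. By lemma~\ref{lem:split} all vectors of $p_r\cK_G$ are almost periodic for $W$. So $W$ has pure point spectrum there.

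Let $\mu$ be the spectral measure of $p_r\xi\in p_r\cK_G$, on $\fk^*\cong\fk$. It is atomic. Since $p_r\xi$ is $\uG$-invariant, $\mu$ is $\Ad G$-invariant by~\eqref{eq:cov}. For the same reason $W(X)$ fixes $p_r\xi$ when $X\in\fg$, so $\mu$ is carried by $\fg^\perp$. An atom of a finite invariant measure has a finite orbit, and is therefore fixed by $\Ad G^0$. By hypothesis it lies in $\fg\cap\fg^\perp=\{0\}$. Hence $p_r\xi$ is $W$-invariant, that is, $N_r^+$-invariant.

\smallskip
\emph{Step 2: every vector of $\cH_{\cB_0}$ is invariant under $N:=\{\uk:\lim_\iota k_\la=e\}$.}

Note that $N=N_r$ for every constant $r$. Let $p$ be the corresponding projection. Let $\xi=[\xi_\la]=B\Om_0$ with $B\in\cB_0(O)$, $\|B\|\leq1$, and suppose that $\|p\xi\|<\|\xi\|$. Fix an interval $[a,b]$ with $\|p\xi\|^2<a<b<\|\xi\|^2$, and let $u\in[a,b]$.

For each fixed $s\leq s_0$, \eqref{eq:T} gives $\lim_\iota\|T_s\xi_\la\|^2\leq\|p\xi\|^2<u$. For fixed $\la$, the function $s\mapsto\|T_s\xi_\la\|^2$ is continuous and tends to $\|\xi_\la\|^2$ as $s\to0$. So for almost all $\la$ there is a least $r_\la\in(0,s_0]$ with $\|T_{r_\la}\xi_\la\|^2=u$, and $\lim_\iota r_\la=0$. By step 1 and~\eqref{eq:T},
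\[
[T_{r_\la}]\xi=[T_{r_\la}]p_r\xi=[T_{r_\la}]p_r^+\xi=p_r^+\xi .
\]
The projection $q_u:=p_r^+$ thus satisfies $\|q_u\xi\|^2=u$. Since $\iota$ is an ultrafilter, the groups $N_r^+$ are totally ordered by inclusion. Hence $q_u$ increases with $u$.

By lemma~\ref{lem:erg}, $q_u$ implements a conditional expectation $E_u$ on $\cR(O)$. It commutes with $\uG$, and so preserves $\cB_0(O)=\cR(O)^{\uG}$. For $n\geq1$ put $u_j=a+j2^{-n}(b-a)$ and
\[
R_n:=\sum_{j=1}^{2^n}(-1)^j(q_{u_j}-q_{u_{j-1}}),\qquad B_n:=\sum_{j=1}^{2^n}(-1)^j(E_{u_j}-E_{u_{j-1}})(B).
\]
Then $B_n\Om_0=R_n\xi$ and $R_n^2=q_b-q_a$. The spectral measure of $\xi$ for the family $q_u$ is Lebesgue measure on $[a,b]$. By the orthogonality of the Rademacher functions, the vectors $R_n\xi$ are mutually orthogonal, with $\|R_n\xi\|^2=b-a$. In particular they tend weakly to $0$.

Choose $f\in C_c(\Gamma)$ with $(q_b-q_a)U_0(f)\xi\neq0$. The vectors
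\[
U_0(f)B_n\Om_0=R_nU_0(f)\xi
\]
tend weakly to $0$ and have a constant nonzero norm. So they do not form a totally bounded set. However, by lemma~\ref{lem:mart}, for every $\delta>0$ they are all within $\kappa\delta\|f\|_1$ of the set
\[
\{U_0(f)B'\Om_0:B'\in\cB_0(O),\ \|B'\|\leq\kappa/\delta\},
\]
which is totally bounded by corollary~\ref{cor:compact}(ii). This contradiction shows that $p\xi=\xi$. Vectors of this form are total in $\cH_{\cB_0}$.

\smallskip
\emph{Step 3.} Let $\xi\in\cH_{\cB_0}$. By step 2, $V_0(\uk)\xi=V_0(k)\xi$, where $k=\lim_\iota k_\la$ is regarded as a constant function. The map $k\mapsto V_0(k)\xi$ is continuous on $K$, by~\eqref{eq:modulus} with constant $r$. So the $\uK$-orbit of $\xi$ is compact.
\end{proof}

\begin{Theorem}\label{thm:lie}
Under the standing assumptions, let $\cF(\cB_0)$ have the split property. Suppose that $G$ is normalized by a closed normal subgroup $C\subset K$ such that $K/C$ is a Lie group. Then $\cF(\cA_0)=\cF(\cB_0)$.
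\end{Theorem}

\begin{proof}
Since $G$ is normal in $GC$, corollary~\ref{cor:normal} gives $\cF((\cF^{GC})_0)=\cF(\cB_0)$. We may therefore replace $\cF$, $G$ and $K$ by $\cF^C$, $GC/C$ and $K/C$, and assume that $K$ is a Lie group.

Let $L$ be the normalizer of $G^0$ in $K$. It contains $G$. As $G/G^0$ is finite, $V_0(\uG)$ is a finite union of cosets of $V_0(\underline{G^0})$. Hence $\cK_{G^0}=\cK_G$, and this space is separable by lemma~\ref{lem:R}. It is $\uL$-invariant, because $\underline{G^0}$ is normal in $\uL$. By corollary~\ref{cor:compact}(i), the vectors of $\cH_{\cB_0}\subset\cK_G$ are almost periodic for $\uL$. Theorem~\ref{thm:crit}, for the pair $G\subset L$, gives
\[
\cF((\cF^L)_0)=\cF(\cB_0).
\]
In particular the left hand side has the split property.

If $X\in\fk$ is fixed by $\Ad L^0$, then $\exp(tX)$ centralizes $G^0$ for all $t$. So $X$ is in the Lie algebra of $L$. Proposition~\ref{prop:lie} thus applies to the pair $L\subset K$, and yields $\cF(\cA_0)=\cF((\cF^L)_0)$.
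\end{proof}

Theorem~\ref{thm:crit}, corollary~\ref{cor:normal} and theorem~\ref{thm:lie} together prove theorem~\ref{thm:main}.

\section{Final comments}\label{sec:final}

The result on the local energy-momentum tensor in~\cite[thm.\ 4.12]{CM} uses convergence and normality only to obtain~\eqref{eq:main}. It therefore holds without the convergence hypothesis. Normality can be dropped as well when the maximal group of internal symmetries is a Lie group.

\medskip
The best possible statement would be that~\eqref{eq:main} follows from the standing assumptions alone, for all compact groups $G\subset K$. We have neither a proof nor a counterexample. By theorem~\ref{thm:crit}, the question is whether sectors of $\cA$ whose dimension diverges as $\la\to0$ can contribute to a Haag dual, separable $\cB_0$.

The following heuristic picture indicates the difficulty. Suppose that at scale $\la$ the theory resembles $n(\la)\to\infty$ fields, with the symmetry groups $O(n-1)\subset O(n)$. Then the observables built from the distinguished field violate~\eqref{eq:tight}. For free fields, one expects the normalized $O(n)$-invariant bilinears to produce generalized free fields with continuous mass spectrum in the limit, so that $\cB_0$ would not be standard. We see no model independent reason why such fluctuations should survive in the scaling limit.

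\medskip
Finally, the split property enters the Lie case only in step 1 of proposition~\ref{prop:lie}, where it makes the spectrum of $W$ discrete. It would be interesting to know whether separability suffices there too.

\end{document}
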